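# Weak fans from graded monodromy cones: a short proof of Deng's extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng's theorem states that a period map of weight one, or of weight three Calabi–Yau type with only type I and type IV degenerations, has a Kato–Usui extension after finitely many blow-ups. We give a short proof in which the weak fan is built by linear algebra and an induction on dimension. No Siegel sets are used, and Kato–Nakayama–Usui theory is applied without modification. The conclusion is slightly stronger than Deng's: we obtain an ordinary weak fan, and the target is a Hausdorff log manifold.

## 1. Introduction

Let $S$ be a smooth quasi-projective variety, and let $\bar S$ be a smooth projective completion with simple normal crossing boundary. Let
$$\varphi:S\to\Gamma\backslash D$$
be the period map of a polarized integral variation of Hodge structure of weight $n$, with fibre $(V_{\mathbb Z},Q)$. Here $\Gamma\subset G_{\mathbb Z}=\operatorname{Aut}(V_{\mathbb Z},Q)$ is any neat subgroup containing the monodromy group. Neatness is also a standing assumption in [D2]. We consider two cases:

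1. $n=1$, with Hodge numbers $(g,g)$;
2. $n=3$, with Hodge numbers $(1,h,h,1)$.

In case 2, a limiting mixed Hodge structure with monodromy logarithm $N$ is *pure* if $N=0$. It has *type I* if $N\ne0$, $N^2=0$ and $h^{3,0}=1$. It has *type IV* if $N^3\neq0$.

**Theorem.** *In case 2, assume that the limiting mixed Hodge structure at a general point of each boundary component is pure, of type I or of type IV. Then, in both cases, there exist*

- *a weak fan $\Sigma$ that subdivides the local monodromy cones, is strongly compatible with $\Gamma$, and has finitely many $\Gamma$-orbits, and*
- *a finite sequence $\bar S'\to\bar S$ of blow-ups along smooth boundary strata of codimension two,*

*such that $\Gamma\backslash D_\Sigma$ is a Hausdorff log manifold and $\varphi$ extends to a morphism of log manifolds $\bar S'\to\Gamma\backslash D_\Sigma$. In case 2, every nilpotent orbit in $D_\Sigma$ is pure, of type I or of type IV.*

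This contains the main theorem of Deng [D2, Theorem 6.1]. His target is the locally analytically constructible space $\Gamma\backslash D_{\Sigma,\Phi}$ of nilpotent orbits of the permitted types $\Phi$. By the last assertion of the Theorem, $D_{\Sigma,\Phi}=D_\Sigma$. Log manifolds are locally analytically constructible [KU, §§3.1, 3.5], so his statement follows by forgetting the log structure.

### Previous work

Kato–Usui [KU] and Kato–Nakayama–Usui [KNU] construct the extension once a suitable fan or weak fan is given. The difficulty is to find one. For Hermitian $D$ it is supplied by [AMRT]. Examples with Hodge numbers $(1,2,2,1)$ were treated by Deng [D1] and Chen [C].

The proof in [D2] uses the Siegel set theorem of Bakker–Klingler–Tsimerman [BKT], the Siegel property of arithmetic groups, and the structure of boundary components [KP]. It produces a "weak fan of restricted type", and an appendix adapts Kato–Usui theory to that notion.

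Deng–Robles [DR] construct a weak fan for all Hodge numbers when $\dim S=2$. Their finiteness theorem, also based on Siegel sets, holds in every dimension, but their subdivision argument needs cones of dimension at most two. Deng–Tsimerman [DT] complete the Stein factorization of an arbitrary period map, without constructing a weak fan. Neither result contains Deng's theorem, and I know of no other proof of it in arbitrary dimension.

### What is new

We replace each cone by the cone of operators it induces on the graded pieces of its own weight filtration. The proof then has two steps.

- **Finiteness (§3).** Graded cones overlap in only finitely many ways. This follows from two elementary inequalities and a comparison of shortest bases of a lattice.
- **Subdivision (§4).** Cut the graded cones into disjoint cells, subdivide the boundaries of the cells by induction, and cone off from a central ray. One argument covers all the degeneration types and all dimensions.

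In addition, a sign computation (Lemma 2) shows that weak fans of restricted type are unnecessary.

The general plan of proving finiteness and then subdividing is Deng's. So is the idea of recovering a cone from its action on a subquotient [D2, §5.2]. That section treats the type IV subquotient as a polarized degeneration of weight one. However, the relevant form has signature $(a-1,1)$, where $a=\dim\operatorname{Gr}^W_4$, and so it is indefinite for $a\ge2$ (see §3). We therefore avoid that reduction and work with the indefinite form directly.

Our only substantial inputs are the three published theorems (A), (B), (C) stated in §2. All three also underlie [D2]. No result of [D2], [DR] or [DT] is used.

## 2. Preliminaries

Write $V=V_{\mathbb R}$, let $\mathfrak g$ be the Lie algebra of $\operatorname{Aut}(V,Q)$, and let $\check D$ be the compact dual of $D$. A *cone* in $\mathfrak g$ is a closed convex cone generated by finitely many commuting rational nilpotent elements. Its relative interior $\sigma^\circ$ consists of the strictly positive combinations of any set of generators. The group $G_{\mathbb Z}$ acts on cones by conjugation.

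For $F\in\check D$, the pair $(\sigma,F)$ is a *nilpotent orbit* if

- $NF^p\subset F^{p-1}$ for all $N\in\sigma$ and all $p$, and
- there is $N_0\in\sigma$ such that $\exp(iN)F\in D$ for all $N\in N_0+\sigma$.

This depends only on the orbit $\exp(\sigma_{\mathbb C})F$, where $\sigma_{\mathbb C}$ is the complex span of $\sigma$. A cone is *polarizable* if such an $F$ exists. Two cones are *compatible* if one $F$ serves for both.

A *weak fan* is a nonempty set $\Sigma$ of sharp cones (cones containing no line), closed under faces, in which compatible cones with a common interior point are equal. It is *strongly compatible* with $\Gamma$ if it is $\Gamma$-stable and each of its cones is generated by elements $N$ with $\exp N\in\Gamma$. The set $D_\Sigma$ consists of the pairs $(\sigma,\exp(\sigma_{\mathbb C})F)$ with $\sigma\in\Sigma$ and $(\sigma,F)$ a nilpotent orbit.

### The quoted theorems

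Let $W(N)$ be the monodromy weight filtration of $N$, centred at $n$. It satisfies $W_k^\perp=W_{2n-1-k}$, so $Q$ makes $\operatorname{Gr}_{n-k}$ dual to $\operatorname{Gr}_{n+k}$.

**(A) Limiting mixed Hodge structures** [S, CK, CKS]. *The pair $(\sigma,F)$ is a nilpotent orbit if and only if $W(N)$ is a single filtration $W=W(\sigma)$ for all $N\in\sigma^\circ$, and $(W,F)$ is a mixed Hodge structure polarized by every $N\in\sigma^\circ$.*

Here "polarized" means that $N$ is a morphism of type $(-1,-1)$ and that $Q(\cdot,N^k\cdot)$ polarizes the primitive part $\ker N^{k+1}\subset\operatorname{Gr}_{n+k}$ for each $k\ge0$. In particular, this form is positive definite if the primitive part has type $(p,p)$.

**(B) The nilpotent orbit theorem** [S]. *Let $z_j$ be local equations of the boundary components through $s\in\bar S$. The local monodromies are quasi-unipotent, hence unipotent by neatness. Let $N_j$ be their logarithms, $\sigma_s$ the cone they generate, and $\tilde\varphi$ a local lift of $\varphi$. Then*
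$$\exp\Big(-\sum_j\frac{\log z_j}{2\pi i}N_j\Big)\tilde\varphi$$
*extends holomorphically over $s$. If $F_s$ is its value at $s$, then $(\sigma_s,F_s)$ is a nilpotent orbit.*

**(C) The conditional extension theorem** [KNU, §2.5 and Theorem 2.6.6]. *Let $\Sigma$ be a weak fan strongly compatible with the neat group $\Gamma$. Then $\Gamma\backslash D_\Sigma$ is a Hausdorff log manifold. Suppose that for every $s\in\bar S$ the set*
$$\{\alpha\in\Sigma:\ \sigma_s\subset\alpha\text{ and }(\alpha,F_s)\text{ is a nilpotent orbit}\}$$
*has a smallest element. Then $\varphi$ extends to a morphism of log manifolds $\bar S\to\Gamma\backslash D_\Sigma$.*

### Graded cones

For a rational filtration $W$, put
$$L_W=\bigoplus_k\operatorname{Hom}(\operatorname{Gr}^W_k,\operatorname{Gr}^W_{k-2}).$$
The spaces $\operatorname{Gr}^W_k$ and $L_W$ carry lattices induced by $V_{\mathbb Z}$. The group $G_{\mathbb Z}$ acts on the disjoint union of the $L_W$, preserving these lattices. An operator $X$ with $XW_k\subset W_{k-2}$ for all $k$ has an image $\operatorname{gr}_WX\in L_W$.

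**Lemma 1.** *Let $(\sigma,F)$ be a nilpotent orbit and let $N\in\sigma^\circ$.*

*(a) For $y\gg0$, the pair $(\alpha,\exp(iyN)F)$ is a nilpotent orbit for every subcone $\alpha\subset\sigma$. If $N\in\alpha$, then so is $(\alpha,F)$.*

*(b) Suppose that $(\tau,F)$ is also a nilpotent orbit and that $N\in\tau^\circ$. Then every subcone of $\sigma$ is compatible with every subcone of $\tau$, and $\operatorname{gr}_{W(N)}$ is injective on the span of $\sigma\cup\tau$.*

*(c) The cone $\sigma$ is sharp.*

*Proof.* For $y\gg0$ we have $yN+\sigma\subset N_0+\sigma$. This gives (a) and the first assertion of (b).

By (A), every element of the span of $\sigma\cup\tau$ is a morphism of type $(-1,-1)$ of the mixed Hodge structure $(W(N),F)$. Morphisms are strict for the weight filtration, so a morphism vanishing on the graded pieces is zero. This proves (b).

The face $\rho=\sigma\cap(-\sigma)$ is polarizable by (a), and $0\in\rho^\circ=\rho$. Hence $W(X)=W(0)$ for every $X\in\rho$, which forces $X=0$. ∎

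For a polarizable cone $\sigma$, define the *graded cone*
$$[\sigma]=\operatorname{gr}_{W(\sigma)}\sigma\subset L_{W(\sigma)}.$$
It is a linearly isomorphic copy of $\sigma$. Writing $[N]=\operatorname{gr}_{W(N)}N$, we have $[\sigma]^\circ=\{[N]:N\in\sigma^\circ\}$.

### The degeneration types

Since $n$ is odd, the form $Q(\cdot,N\cdot)$ is symmetric for $N\in\mathfrak g$. Call $N$ *positive* if $Q(x,Nx)\ge0$ for all $x\in V$. Call a polarizable cone *tame* if each of its elements is positive or has nonzero cube. Subcones of tame cones are tame.

**Lemma 2.** *Let $(\sigma,F)$ be a nilpotent orbit, and let $W=W(\sigma)$.*

*(a) If $N\in\sigma$ is positive, then $NW_n=0$ and $NV\subset W_{n-1}$.*

*(b) Let $N\in\sigma^\circ$. In case 1, $N$ is positive. In case 2, $N$ is positive if and only if $(W,F)$ is pure or of type I.*

*(c) If each member of a generating set of $\sigma$ is positive or has nonzero cube, then $\sigma$ is tame.*

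*Proof.* (a) The semidefinite form $Q(\cdot,N\cdot)$ vanishes on $W_n$, because $Q(W_n,W_{n-2})=0$. So $W_n$ lies in its radical. Thus $NW_n=0$ and $NV\subset W_n^\perp=W_{n-1}$.

(b) Each of the conditions in question implies $N^2=0$; for positivity this follows from (a). So assume $N^2=0$. Then $\operatorname{Gr}_{n+1}=V/\ker N$ is primitive and is polarized by $Q(\cdot,N\cdot)$. In case 1 it has type $(1,1)$, so $N$ is positive. In case 2 the form is positive definite on the real $(2,2)$ part and negative definite on the real $(3,1)+(1,3)$ part. Since $\dim F^3=1$, the latter part vanishes exactly when $h^{3,0}=1$.

(c) Let $N=\sum t_jN_j$, where we keep only the generators with $t_j>0$. If they are all positive, so is $N$. Otherwise some $N_j^3\ne0$. By Lemma 1(a) and (A), $N_j$ lowers $W(N)$ by two. The weights lie in $[0,6]$, so $\operatorname{Gr}^{W(N)}_6\ne0$, and therefore $N^3\neq0$. ∎

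The hypothesis of the Theorem thus implies that all local monodromy cones are tame. Moreover, in case 2, *every* nilpotent orbit of a tame cone is pure, of type I or of type IV.

## 3. Finiteness

Fix a tame cone $\sigma\ne0$ with generators $N_1,\dots,N_r$ preserving $V_{\mathbb Z}$. Put $W=W(\sigma)$ and $E=\operatorname{Gr}^W_{n+1}$, with its lattice $E_{\mathbb Z}$. For $N$ in the span of $\sigma$, define a symmetric form on $E$ by
$$q_N(x,y)=Q(x,Ny).$$
It is nondegenerate for $N\in\sigma^\circ$. Write $q_j=q_{N_j}$ and $q_jx=q_j(x,\cdot)\in E^*$. Fix a Euclidean norm on $E$ and the dual norm on $E^*$.

Let $J=\{j:N_j^3\ne0\}$. For $N\in\sigma^\circ$ we define a positive definite form $P_N$ on $E$.

**If $J=\emptyset$,** then $N$ is positive and only the weights $n-1,n,n+1$ occur. Put $P_N=q_N$.

**If $J\ne\emptyset$,** then $n=3$ and $\operatorname{Gr}_6\ne0$. Since $\dim F^3=1$, the space $\operatorname{Gr}_6$ is a line, $\operatorname{Gr}_5=\operatorname{Gr}_1=0$, and $E$ has type $(2,2)$. Let $e$ generate the lattice of $\operatorname{Gr}_6$. For $X,Y,Z$ in the span of $\sigma$, put
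$$v_X=Xe\in E,\qquad (XYZ)=Q(e,XYZe),\qquad c(X)=(XXX).$$
Write $v_j=v_{N_j}$. Because the operators commute and lie in $\mathfrak g$,
$$q_X(\cdot,v_Y)=q_Y(\cdot,v_X),\qquad q_X(v_Y,v_Z)=-(XYZ).\tag{1}$$

For $N\in\sigma^\circ$, (A) gives $c(N)>0$, so $q_N(v_N,v_N)<0$. The $q_N$-orthogonal complement of $v_N$ is the primitive part of $E$, where $q_N$ is positive definite. Hence $q_N$ has signature $(\dim E-1,1)$. Let $R_N$ be the $q_N$-reflection in $v_N$, and take the classical Hermite majorant:
$$R_Ny=y+\frac{2q_N(y,v_N)}{c(N)}v_N,\qquad P_N(x,y)=q_N(x,R_Ny).$$
The form $P_N$ is positive definite, and $R_N$ is an involution preserving it. From the definition and Cauchy–Schwarz,
$$q_N(x,x)\le P_N(x,x),\qquad q_N(x,y)^2\le P_N(x,x)P_N(y,y).\tag{2}$$

In both cases $P_N$ depends only on $[N]$, and its construction commutes with the action of $G_{\mathbb Z}$.

**Lemma 3.** *There are constants $\varepsilon,C>0$ such that, for all $N=\sum t_jN_j$ with every $t_j>0$, and all $x,y\in E$,*
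$$P_N(x,x)\ge\varepsilon\sum_jt_j|q_jx|^2,\qquad |P_N(x,y)|\le C\,|y|\sum_jt_j|q_jx|.\tag{3}$$

*Proof.* All constants below are positive and independent of $N,x,y$. For $j\notin J$ the form $q_j$ is positive semidefinite, so
$$\varepsilon_1|q_jx|^2\le q_j(x,x).\tag{4}$$
This settles the case $J=\emptyset$, where the second inequality is immediate.

Suppose $J\neq\emptyset$. Since $P_{\lambda N}=\lambda P_N$ for $\lambda>0$, we may assume $\sum_{j\in J}t_j=1$. Then $M=\sum_{j\in J}t_jN_j$ lies in the compact convex hull $\Delta$ of the $N_j$ with $j\in J$.

*Step 1: for $M\in\Delta$ and $j\in J$, we have $c(M)>0$ and $q_j(v_M,v_M)<0$.*

This is the Khovanskii–Teissier argument. Put $f=c^{1/3}$, a continuous nonnegative function on $\sigma$. At $Y\in\sigma^\circ$, its second derivative in the direction $X$ is
$$2c(Y)^{-5/3}\big(c(Y)\,(YXX)-(YYX)^2\big).$$
This is at most $0$. Indeed, the projection of $v_X$ to the $q_Y$-orthogonal complement of $v_Y$ has $q_Y$-square
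$$-(YXX)+(YYX)^2/c(Y)\ge0.$$
So $f$ is concave. It is also homogeneous of degree one, so $f(X)\le df_Y(X)$ for $X,Y\in\sigma^\circ$. That is,
$$(YYX)\ge f(Y)^2f(X).$$
By continuity, this inequality and concavity hold on all of $\sigma$.

For $j\in J$, the nonzero map $N_j^3$ factors through $\operatorname{Gr}_6\to\operatorname{Gr}_0$, so $f(N_j)>0$. By concavity $f>0$ on $\Delta$. Hence
$$-q_j(v_M,v_M)=(MMN_j)\ge f(M)^2f(N_j)>0.$$

*Step 2: the upper bound.*

By Lemma 2(a), $v_j=0$ for $j\notin J$, so $v_N=v_M$. By (1), for every $X$ in the span of $\sigma$,
$$q_N(\cdot,v_X)=q_X(\cdot,v_M)=q_M(\cdot,v_X).$$
It follows that
$$c(N)=c(M),\qquad R_Ny=y+\frac{2q_M(y,v_M)}{c(M)}v_M,\qquad P_N(v_j,v_j)=q_M(v_j,R_Nv_j).$$
Thus $R_N$ and $P_N(v_j,v_j)$ are continuous functions of $M\in\Delta$, and so they are bounded. Since $P_N(x,y)=\sum t_jq_j(x,R_Ny)$, the second inequality in (3) follows.

*Step 3: the lower bound.*

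Let $j\in J$. The form $q_j$ is a limit of forms with one negative eigenvalue, so it has at most one. By Step 1 it is therefore positive semidefinite on the $q_j$-orthogonal complement of $v_M$. Hence
$$x\mapsto q_j(x,x)+\frac{2q_j(x,v_M)^2}{|q_j(v_M,v_M)|}$$
is positive definite on $E/\ker q_j$. It depends continuously on $M\in\Delta$, so compactness gives
$$\varepsilon_2|q_jx|^2\le q_j(x,x)+C_1\,q_j(x,v_M)^2.$$
By (1) we have $q_j(x,v_M)=q_j(x,v_N)=q_N(x,v_j)$. By (2) and Step 2, the square of this is at most a constant times $P_N(x,x)$. So
$$\varepsilon_2|q_jx|^2\le q_j(x,x)+C_2P_N(x,x).\tag{5}$$
Sum (4) over $j\notin J$ and (5) over $j\in J$, with weights $t_j$. Using (2), we get
$$\min(\varepsilon_1,\varepsilon_2)\sum_jt_j|q_jx|^2\le q_N(x,x)+C_2P_N(x,x)\le(1+C_2)P_N(x,x).\qquad∎$$

The next proposition replaces the theory of Siegel sets. The use of shortest bases goes back to Hermite and Minkowski, and the subsequence argument is that of Dickson's lemma.

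**Proposition 4.** *Let $\sigma,\tau$ be tame cones. The elements $\gamma\in G_{\mathbb Z}$ with $\gamma[\sigma]^\circ\cap[\tau]^\circ\ne\emptyset$ induce only finitely many linear maps $L_{W(\sigma)}\to L_{W(\tau)}$.*

*Proof.* We may assume that both cones are nonzero. Let $a=\dim E$, and view an ordered basis $b$ of $E_{\mathbb Z}$ as a vector in $E^a$. Extend all forms and norms to $E^a$ by orthogonal sum. The inequalities (3) remain true, the second by Cauchy–Schwarz.

Call $b$ *shortest for $N\in\sigma^\circ$* if it minimizes $P_N(b,b)$ among ordered bases. Every $N\in\sigma^\circ$ has a shortest basis. We claim that only finitely many bases are shortest for some $N\in\sigma^\circ$.

Suppose instead that $b_1,b_2,\dots$ are distinct such bases. The vectors $q_jb_k$ lie in a lattice. After passing to a subsequence, for each $j$ the sequence $(q_jb_k)_k$ is either constant or tends to infinity. Put $x_k=b_k-b_1$. If $b_k$ is shortest for $N=\sum t_jN_j$, with all $t_j>0$, then (3) gives
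$$\begin{aligned}
0&\ge P_N(b_k,b_k)-P_N(b_1,b_1)\\
&=P_N(x_k,x_k)+2P_N(x_k,b_1)\\
&\ge\sum_jt_j\,|q_jx_k|\,\big(\varepsilon|q_jx_k|-2C|b_1|\big).
\end{aligned}$$
For large $k$, every term with $q_jx_k\neq0$ is strictly positive. There is such a term, since $x_k\ne0$ and $q_N$ is nondegenerate. This contradiction proves the claim. The same claim holds for $\tau$.

Now suppose $\gamma[N]=[N']$ with $N\in\sigma^\circ$ and $N'\in\tau^\circ$. Then $\gamma$ carries $P_N$ to $P_{N'}$, so it carries a shortest basis for $N$ to one for $N'$. This leaves finitely many possibilities for $\gamma$ on $\operatorname{Gr}_{n+1}$. There are at most two possibilities on $\operatorname{Gr}_{n+3}$, whose lattice has rank at most one. By duality, these determine $\gamma$ on $\operatorname{Gr}_{n-1}$ and $\operatorname{Gr}_{n-3}$. Since $\operatorname{Gr}_{n\pm2}=0$, no other graded piece contributes to $L_W$. ∎

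## 4. Subdivision

**Proposition 5.** *Let $\mathcal C$ be a nonempty $\Gamma$-stable set of tame cones, closed under faces and with finitely many $\Gamma$-orbits. There is a $\Gamma$-stable weak fan $\Sigma$ such that each member of $\Sigma$ lies in a member of $\mathcal C$, and each member of $\mathcal C$ is a finite union of members of $\Sigma$.*

*Proof.* We use induction on the largest dimension $d$ of a member of $\mathcal C$. For $d=0$, take $\Sigma=\mathcal C$. Let $d>0$.

*Step 1: cut the graded cones into cells.*

Let $\sigma_1,\dots,\sigma_m$ represent the orbits in $\mathcal C$. By Proposition 4, only finitely many distinct sets $[\tau]^\circ$, with $\tau\in\mathcal C$, meet $[\sigma_k]^\circ$. Partition $[\sigma_k]^\circ$ according to the signs of finitely many rational linear forms defining those sets. Call the parts, and all their $\Gamma$-translates, *pieces*.

Each piece is a relatively open rational polyhedral cone, and each $[\tau]^\circ$ either contains it or is disjoint from it. By Proposition 4 again, each $[\tau]^\circ$ meets only finitely many pieces.

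For $x\in\bigcup_{\tau\in\mathcal C}[\tau]^\circ$, define the *cell* of $x$ to be the intersection of the finitely many pieces containing $x$. It is again a relatively open rational polyhedral cone.

Suppose $y$ lies in the cell of $x$. Then $x$ and $y$ share a piece, so they lie in the same sets $\gamma[\sigma_k]^\circ$. In the translated partition of any such set, the part containing $x$ also contains $y$. So $x$ and $y$ lie in exactly the same pieces, and they have the same cell.

Thus distinct cells are disjoint, $\Gamma$ permutes the cells, and each $[\tau]^\circ$ is a finite union of cells.

*Step 2: lift the cells and apply induction.*

For $\sigma\in\mathcal C$ and a cell in $[\sigma]^\circ$, take the inverse image of the closure of that cell under $\sigma\cong[\sigma]$. Call the resulting cone $\kappa$ a *tile* of $\sigma$. Then $\kappa^\circ\subset\sigma^\circ$, and $[\kappa]^\circ$ is the given cell. Each $\sigma$ is the union of its finitely many tiles.

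Let $\mathcal C'$ be the set of all faces of tiles, proper or not, that have dimension less than $d$. It satisfies the hypotheses of the proposition. Let $\Sigma'$ be the weak fan given for $\mathcal C'$ by induction. We claim:
$$\text{if }\kappa\text{ is a tile of dimension }d,\text{ then }\kappa^\circ\text{ meets no member of }\mathcal C'.\tag{6}$$

Let $N\in\kappa^\circ$ lie in a tile $\lambda$ of some $\sigma\in\mathcal C$. Let $\tau$ be the face of $\sigma$ with $N\in\tau^\circ$. The $d$-dimensional cell $[\kappa]^\circ$ meets $[\tau]^\circ$ at $[N]$, so it is contained in $[\tau]^\circ$. Hence $\dim\tau=d$ and $\tau=\sigma$, and $[\kappa]^\circ$ is open in $[\sigma]$.

This open set contains the point $[N]$ of $[\lambda]$, so it meets the cell $[\lambda]^\circ$. The two cells are therefore equal. Hence $\dim\lambda=d$ and $N\in\lambda^\circ$. This proves (6).

*Step 3: cone off.*

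For a tile $\kappa$ of dimension $d$, let $B_\kappa\in\kappa^\circ$ be the point whose image in $[\kappa]$ is the sum of the primitive lattice generators of the edges of $[\kappa]$. This choice is $\Gamma$-equivariant, and $[B_\kappa]$ depends only on $[\kappa]$. Put
$$\Sigma=\Sigma'\cup\{\delta+\mathbb R_{\ge0}B_\kappa:\ \kappa\text{ a tile of dimension }d,\ \delta\in\Sigma',\ \delta\subset\partial\kappa\}.$$

Each such $\delta$ lies in a proper face of $\kappa$, so $B_\kappa$ is not in its span. Hence $\Sigma$ is closed under faces, and
$$(\delta+\mathbb R_{\ge0}B_\kappa)^\circ=\delta^\circ+\mathbb R_{>0}B_\kappa\subset\kappa^\circ.$$
Since $\kappa$ is sharp, each of its points is uniquely the sum of a point of $\partial\kappa$ and a nonnegative multiple of $B_\kappa$. Also, $\partial\kappa$ is a finite union of members of $\Sigma'$. So every tile, and hence every member of $\mathcal C$, is a finite union of members of $\Sigma$. Clearly $\Sigma$ is $\Gamma$-stable and each of its members lies in a member of $\mathcal C$.

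*Step 4: the weak fan condition.*

Let $\alpha,\beta\in\Sigma$ be compatible, with a common interior point $N$. If one of them is in $\Sigma'$, then both are, by (6), and so $\alpha=\beta$. Otherwise write
$$\alpha=\delta+\mathbb R_{\ge0}B_\kappa,\qquad\beta=\delta'+\mathbb R_{\ge0}B_\lambda,\qquad N=X+tB_\kappa=X'+t'B_\lambda,$$
with $X\in\delta^\circ$, $X'\in\delta'^\circ$ and $t,t'>0$.

The cells $[\kappa]^\circ$ and $[\lambda]^\circ$ both contain $[N]$. So $[\kappa]=[\lambda]$ and $[B_\kappa]=[B_\lambda]$. Uniqueness of the decomposition of $[N]$ in $[\kappa]$ gives $t=t'$.

By Lemma 1(b), $\operatorname{gr}_{W(N)}$ is injective on the span of $\alpha\cup\beta$. Hence $B_\kappa=B_\lambda$, and then $X=X'$. The cones $\delta,\delta'\in\Sigma'$ thus share an interior point, and they are compatible by Lemma 1(b). Therefore $\delta=\delta'$ and $\alpha=\beta$. ∎

## 5. Proof of the Theorem

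We need one standard fact about blow-ups, essentially due to De Concini–Procesi [DP]. We include its proof.

**Lemma 6.** *Given finitely many integral divisors supported on the boundary of $\bar S$, there is a finite sequence of blow-ups along smooth boundary strata of codimension two with the following property. In the pullback of each divisor, no component with positive coefficient meets a component with negative coefficient.*

*Proof.* The property says that, near each point, the divisor or its negative is effective. It is preserved by further pullback, so it suffices to treat one divisor.

Call two components that meet and have coefficients $a>0>b$ a *bad pair*, with *gap* $a-b$. Choose a bad pair of largest gap and blow up all components of its intersection. This separates the pair, and the exceptional components have coefficient $a+b$.

A new bad pair consists of an exceptional component and an old component that met the centre. Let $u$ be the coefficient of the old component. If $a+b>0>u$, the new gap is smaller than the old gap $a-u$. If $u>0>a+b$, it is smaller than the old gap $u-b$. So either the largest gap decreases, or it stays the same and fewer pairs attain it. The process terminates. ∎

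**The weak fan.** Along a connected open boundary stratum, the tuple $(N_j)$ in (B) is constant up to simultaneous conjugation by $\Gamma$. There are finitely many strata. So the set $\mathcal C$ of all $\Gamma$-conjugates of faces of the cones $\sigma_s$ has finitely many orbits. Its members are tame by Lemma 2. Let $\Sigma$ be the weak fan given by Proposition 5.

Each $\sigma\in\mathcal C$ is covered by the interiors of finitely many members of $\Sigma$ contained in $\sigma$. Any two subcones of $\sigma$ are compatible, so by the weak fan condition $\sigma$ contains no other member of $\Sigma$. Hence $\Sigma$ subdivides $\sigma$, and $\Sigma$ has finitely many $\Gamma$-orbits.

Every rational element of $\sigma_s$ has a positive multiple of the form $\sum m_jN_j$ with $m_j\in\mathbb Z_{\ge0}$. The exponential of this multiple lies in $\Gamma$. So $\Sigma$ is strongly compatible with $\Gamma$. Its cones are tame, so Lemma 2 gives the assertion about the types occurring in $D_\Sigma$.

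**The blow-ups.** For each connected open stratum, let $Y_j$ be the boundary components containing it. Fix the tuple $(N_j)$, and let $\sigma$ be the cone it generates. Write each of the finitely many members of $\Sigma$ contained in $\sigma$ as a finite intersection of half-spaces $\{\ell\ge0\}$ in the span of $\sigma$, with all $\ell(N_j)\in\mathbb Z$. To each such $\ell$ attach the divisor
$$A_\ell=\sum_j\ell(N_j)Y_j.$$
Apply Lemma 6 to all these divisors, for all strata, to obtain $\pi:\bar S'\to\bar S$. The variety $\bar S'$ is again a smooth projective completion of $S$ with simple normal crossing boundary.

**The extension.** We check the hypothesis of (C) at $s'\in\bar S'$. At points of $S$ the smallest cone is $\{0\}$. So let $s=\pi(s')$ be a boundary point, and choose the local lift so that $\sigma_s$ is the cone $\sigma$ fixed above for its stratum.

In terms of local boundary equations $w_k$ at $s'$, write
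$$z_j\circ\pi=u_j\prod_kw_k^{m_{jk}},$$
with units $u_j$ and integers $m_{jk}\ge0$. By (B), the cone $\sigma_{s'}$ is generated by the elements $N'_k=\sum_jm_{jk}N_j$, and $F_{s'}\in\exp(\sigma_{\mathbb C})F_s$. In particular, $(\sigma,F_{s'})$ is a nilpotent orbit. Every $z_j\circ\pi$ vanishes at $s'$, so $N=\sum_kN'_k$ lies in $\sigma^\circ$.

Choose $\alpha\in\Sigma$ with $\alpha\subset\sigma$ and $N\in\alpha^\circ$. By Lemma 1(a), $(\alpha,F_{s'})$ is a nilpotent orbit.

Let $\ell\ge0$ be one of the inequalities defining $\alpha$. The numbers $\ell(N'_k)$ are the coefficients of $\pi^*A_\ell$ along the components through $s'$, so no two have opposite signs. Their sum is $\ell(N)\ge0$, so they are all nonnegative. Hence $\sigma_{s'}\subset\alpha$.

It remains to show that $\alpha$ is the smallest such cone. Let $\beta\in\Sigma$ contain $\sigma_{s'}$, with $(\beta,F_{s'})$ a nilpotent orbit. Let $\beta_0$ be the face of $\beta$ with $N\in\beta_0^\circ$. Every $X\in\beta_0^\circ$ has $W(X)=W(N)$ and is a morphism of type $(-1,-1)$ of $(W(N),F_{s'})$. The associated Hermitian forms on the primitive parts are nondegenerate and vary continuously with $X$. They are positive definite at $X=N$, hence on the whole connected set $\beta_0^\circ$.

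By (A), $(\beta_0,F_{s'})$ is a nilpotent orbit. The weak fan condition gives $\alpha=\beta_0\subset\beta$. Theorem (C), applied to $\bar S'$, now gives the extension $\bar S'\to\Gamma\backslash D_\Sigma$. ∎

## References

[AMRT] A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, *Smooth Compactifications of Locally Symmetric Varieties*, 2nd ed., Cambridge University Press, 2010.

[BKT] B. Bakker, B. Klingler, J. Tsimerman, Tame topology of arithmetic quotients and algebraicity of Hodge loci, *J. Amer. Math. Soc.* 33 (2020), 917–939.

[C] C. Chen, Completion of a period map of Hodge type (1,2,2,1), arXiv:2311.10212.

[CK] E. Cattani, A. Kaplan, Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure, *Invent. Math.* 67 (1982), 101–115.

[CKS] E. Cattani, A. Kaplan, W. Schmid, Degeneration of Hodge structures, *Ann. of Math.* 123 (1986), 457–535.

[D1] H. Deng, Extension of period maps by polyhedral fans, arXiv:2110.07080.

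[D2] H. Deng, Space of nilpotent orbits and extension of period maps (I): The weight 3 Calabi–Yau types, arXiv:2306.11254.

[DP] C. De Concini, C. Procesi, Complete symmetric varieties II, in *Algebraic Groups and Related Topics*, Adv. Stud. Pure Math. 6 (1985), 481–513.

[DR] H. Deng, C. Robles, Completion of two-parameter period maps by nilpotent orbits, arXiv:2312.00542.

[DT] H. Deng, J. Tsimerman, On the generalized toroidal completion of period mappings, arXiv:2506.10109.

[KNU] K. Kato, C. Nakayama, S. Usui, Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits, *J. Algebraic Geom.* 22 (2013), 671–772; arXiv:1011.4353.

[KP] M. Kerr, G. Pearlstein, Boundary components of Mumford–Tate domains, *Duke Math. J.* 165 (2016), 661–721.

[KU] K. Kato, S. Usui, *Classifying Spaces of Degenerating Polarized Hodge Structures*, Ann. of Math. Stud. 169, Princeton University Press, 2009.

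[S] W. Schmid, Variation of Hodge structure: the singularities of the period mapping, *Invent. Math.* 22 (1973), 211–319.
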